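\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\fS{\mathfrak{S}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Val}{Val}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Virtual classes for $(\CC^*)^n$-equivariant morphisms]{The exact range of existence of virtual classes for moduli of $(\CC^*)^n$-equivariant morphisms}
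\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $(\CC^*)^n$ acts faithfully on a smooth projective variety $X$ of dimension $n+d$. We determine the pairs $(n,d)$ for which the moduli spaces of equivariant morphisms from stable toric varieties to $X$ carry a deformation invariant virtual class of dimension $d$. This happens exactly when $n=1$ or $d\le1$. For the inverse limit of the GIT quotients of $X$ it happens exactly when $n=1$ or $d\le 2$. For $n\ge2$ and $d\ge3$ not even the intersection numbers can be made invariant, contrary to a claim of Musta\c{t}\u{a}. For all $n$ and $d$, we construct a virtual class for unobstructed $X$, and in particular for Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Alexeev \cite{Al} and Alexeev--Brion \cite{AB}, stable toric varieties with a finite equivariant morphism to a projective variety $X$ have a projective moduli space $M(X)$. Assume that $X$ is smooth of dimension $n+d$ and that $T=(\CC^*)^n$ acts faithfully. The general orbits then form an open subset of $M(X)$ of dimension $d$. There may be other components, and they change when $X$ is deformed. Musta\c{t}\u{a} \cite{Mu} proposed a class of dimension $d$ on this moduli space and asserted that it is invariant under equivariant deformations. In this article we find the exact range in which such a class can exist. We ask only two things of a virtual class: it restricts to the fundamental class on the general orbits, and it is compatible with specialization in one-parameter families (Definition \ref{def:virtual}).

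There is a finite morphism from $M(X)$ to the inverse limit $Q(X)$ of the GIT quotients of $X$, and the answers for the two spaces differ. Our main result, Theorem \ref{main}, is that \emph{the spaces $M(X)$ carry a virtual class if and only if $n=1$ or $d\le1$, and the spaces $Q(X)$ carry one if and only if $n=1$ or $d\le2$.} For $d=2$ the class on $Q(X)$ is given by a closed formula, valid for tori of any rank.

The assertion of \cite{Mu} is therefore false in general, and no change in the construction can repair it. For $n\ge2$ and $d\ge3$ a single intersection number detects the failure, and the argument applies to every compactification of the space of general orbits which maps to $Q(X)$. The obstruction comes from crossing branches of the deformation space of $X$. Indeed, for all $n$ and $d$ we obtain a virtual class on $M(X)$ for unobstructed $X$, for instance for Fano varieties. For arbitrary $X$ we obtain an invariant homology class once a branch is chosen (Theorem \ref{branches}).

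The case $n=1$ is not new. There a virtual class comes from the fixed loci in spaces of stable maps \cite{GP}; see \cite{Mu,MM}. We include a short proof along the lines of \cite[Remark 2.5]{Mu}. For higher rank, the other results known to us concern the main component. It is compared with the Chow quotient in \cite{BHK}, and for toric $X$ it has a logarithmic modular interpretation \cite{CS,AM}. Our construction for $d=2$ uses Dunwoody's idea of tracks, as in the resolutions of cube complexes of Beeker--Lazarovich \cite{BL}. The cube complex in the background is the blow-up complex of Lonjou--Urech \cite{LU}, although we need no result about it. The final formula is of the type found by Siebert \cite{Si}. Our counterexamples are projectivized toric vector bundles. That such bundles are governed by incidence conditions is due to Klyachko \cite{Kl} and Payne \cite{Pa}, and their quotients are related to blow-ups of the fiber in \cite{GHPS}. The incidence configuration we use is that of the square web for $SL_3$; compare \cite{FKK}. No result of \cite{Mu} is used in the proofs.

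Section 2 introduces the two spaces and the notion of virtual class. Section 3 studies inverse limits of birational smooth surfaces. The virtual classes are constructed in Section 4. Section 5 contains the counterexamples and the main theorem, and Section 6 lists what remains open.

\section{The moduli space and the inverse limit of GIT quotients}

We work over $\CC$, and Chow groups have rational coefficients. Let $T=(\CC^*)^n$, $n\ge1$. A \emph{target of type $(n,d)$} is a smooth connected projective variety $X$ of dimension $n+d$, with a faithful $T$-action and an ample linearized line bundle $L$. A \emph{family} of targets is a smooth projective morphism $\cX\to B$, with a $T$-action over $B$ and a linearized line bundle, whose fibers are targets.

We recall the variation of GIT quotients \cite{DH,Th}. Let $\Omega$ be the finite image of $X^T$ under the moment map, and let $P$ be its convex hull. For $x\in X$, the moment polytope $P_x$ of $\overline{Tx}$ is the convex hull of a subset of $\Omega$. A rational point $\theta\in P$ defines a linearization with semistable locus $X^{ss}(\theta)=\{x:\theta\in P_x\}$. The point $x$ is stable when $\theta$ is in the interior of $P_x$.

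The hyperplanes spanned by points of $\Omega$ divide the interior of $P$ into relatively open cells. Let $\Pi$ be the set of these cells, with $q\ge p$ when $p\subset\overline q$. Its order complex is homotopy equivalent to the interior of $P$, so it is contractible. Semistability is constant on each cell $p$ and gives a normal projective quotient $X\git_pT$ of dimension $d$. For $q\ge p$ there is a birational morphism $X\git_qT\to X\git_pT$. We put
$$Q(X)=\varprojlim_{p\in\Pi}X\git_pT.$$
Let $X^\circ$ be the set of points with trivial stabilizer and $P_x=P$. The smooth variety $X^\circ/T$ is open in every quotient, and the transition maps are isomorphisms over it. So it is also open in $Q(X)$.

The space $M(X)$ is the coarse moduli space of flat projective families $\pi:\cY\to S$ with a $T$-action and a finite equivariant $S$-morphism $f:\cY\to X\times S$, subject to the following condition. Every geometric fiber $Y$ is connected, reduced and seminormal, and for sufficiently divisible $k>0$ the weights of $H^0(Y,f^*L^k)$ are the lattice points of $kP$, each with multiplicity one. We use these facts from \cite{Al,AB}:
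\begin{itemize}
\item $M(X)$ is projective.
\item The components of $Y$ are normal toric varieties with dense orbit $T$, and their polytopes subdivide $P$.
\item The weight spaces $\cL_{k,\chi}$ of $\pi_*f^*L^k$, for $\chi\in kP$, are line bundles compatible with base change.
\end{itemize}

In a family over a connected base, $\cX^T\to B$ is smooth and proper, so $\Omega$ and $\Pi$ are constant. We thus have relative spaces $Q(\cX/B)$ and $M(\cX/B)$. For the latter, embed $\cX$ locally in $\PP^N\times B$ and impose the closed condition that $f$ map into $\cX$. Both spaces commute with base change, since we are in characteristic zero. The next lemma holds in families with the same proof.

\begin{lemma}\label{finite}
a) Let $\theta$ be a rational interior point of $P$. The preimage $\cY(\theta)\subset\cY$ of $X^{ss}(\theta)$ is affine over $S$. All weight spaces $\cN_\chi$ of its coordinate algebra are line bundles, $\cN_0=\cO_S$, and the products $\cN_\chi^{\otimes2}\to\cN_{2\chi}$ are isomorphisms.

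b) The maps $S=\cY(\theta)\git T\to X^{ss}(\theta)\git T$ define a finite morphism $\epsilon:M(X)\to Q(X)$. It is bijective over $X^\circ/T$, and bijective everywhere if $n=1$.
\end{lemma}

\begin{proof}
a) Take $k$ sufficiently divisible. As the fibers are reduced, the maps $\cL_{k,k\theta}^{\otimes m}\to\cL_{mk,mk\theta}$ are isomorphisms. As $f$ is finite, $\cY(\theta)$ is the semistable locus of $\cY$. It is therefore the non-vanishing locus of a local generator of $\cL_{k,k\theta}$. Hence it is affine over $S$, $\cN_0=\cO_S$, and each $\cN_\chi$ is finite and flat over $S$. A fiber of $\cN_\chi$ is a direct limit of spaces of dimension at most one. It is nonzero, because the polytope of some component of $Y$ contains $\theta$ and $\theta+\chi/m$ for all large $m$. The last claim again follows from reducedness of the fibers.

b) The point $\epsilon(Y)$ determines the images in $X$ of the dense orbits of the components of $Y$. It therefore determines the components together with their maps, as the normalizations of the orbit closures in the function field of $T$. The seminormal variety $Y$ is recovered by identifying orbits of its components through equivariant isomorphisms over $X$. There are finitely many such isomorphisms, because $f$ is finite. So the proper morphism $\epsilon$ is finite. Over $X^\circ/T$ there is one component and nothing to identify. If $n=1$, a point of $Q(X)$ is a chain of orbit closures whose intervals subdivide $P$. The corresponding projective lines are glued at fixed points, in exactly one way.
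\end{proof}

We write $M^{\rm main}$ for the closure of the preimage of $X^\circ/T$, or of $\cX^\circ/T$ in a family, with its reduced structure. The \emph{degree} of a class in $A_d(Q(X))$ is the coefficient of $[X^\circ/T]$ in its restriction to $X^\circ/T$. The degree of a class on $M(X)$ is that of its image under $\epsilon_*$. For a point $b$ of a smooth base we denote by $b^!$ the Gysin map to the fiber.

\begin{definition}\label{def:virtual}
Let $N$ stand for $M$ or $Q$, and fix a collection of targets of type $(n,d)$, by default all of them. An assignment $X\mapsto v(X)\in A_d(N(X))$ is \emph{invariant} if, for every family $\cX\to B$ of these targets over a smooth curve, there is \'etale locally on $B$ a class $V\in A_{d+1}(N(\cX/B))$ with $b^!V=v(X_b)$ for all closed points $b$. It is a \emph{virtual class} if moreover every $v(X)$ has degree one.
\end{definition}

This is the invariance provided by a relative perfect obstruction theory \cite{BF}. It implies that the integrals over $v(X_b)$ of Chern classes defined on $N(\cX/B)$ are locally constant. Note also that the degree of $b^!V$ is always locally constant, because $\cX^\circ/T\to B$ is smooth with nonempty irreducible fibers.

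\section{Inverse limits of birational surfaces}

In this section $\Pi$ is any finite poset whose order complex is connected and simply connected. An \emph{arrow} is a pair $(q,p)$ with $q\ge p$. A \emph{diagram of surfaces} $S$ consists of smooth connected projective surfaces $S_p$ and birational morphisms $g_{qp}:S_q\to S_p$, compatible with composition. These morphisms identify all the function fields with one field $K$.

Let $\cB(q,p)$ be the set of points, proper or infinitely near, blown up by $g_{qp}$. We identify a point with its local ring $R\subset K$. Then
\begin{equation}\label{additive}
\cB(r,p)=\cB(r,q)\sqcup\cB(q,p)\qquad\text{for }r\ge q\ge p.
\end{equation}
Let $E_R\subset S_q$ be the total transform of the exceptional curve of $R$, and let $\Val(R)$ be the set of valuation rings of $K$ dominating $R$. For distinct $R,R'\in\cB(q,p)$, the sets $\Val(R)$ and $\Val(R')$ are disjoint unless one point is infinitely near to the other. If $R'$ is infinitely near to $R$, then $R'\supsetneq R$ and $E_{R'}<E_R$.

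\begin{definition}
A \emph{track} is a class of triples $(q,p,R)$, with $R\in\cB(q,p)$, for the equivalence relation generated by
\begin{equation}\label{move}
(q,p,R)\sim(q',p',R)\qquad\text{whenever }q'\ge q\ge p\ge p'.
\end{equation}
A track $w$ has a well defined ring $R_w$. The arrow $(q,p)$ \emph{carries} $w$ if $(q,p,R_w)\in w$. For such an arrow, let $e_w$ be the first Chern class of the pullback of $\cO_{S_q}(E_{R_w})$ to $\varprojlim S$. It does not depend on the arrow, since total transforms pull back to total transforms.
\end{definition}

Different tracks may have the same ring. Such a coincidence can disappear in a deformation, while the tracks themselves will persist.

\begin{lemma}\label{sides}
a) Each track $w$ divides $\Pi$ into two connected subposets $H^0_w$ and $H^1_w$, its \emph{sides}. If $(q,p)$ carries $w$, then $q\in H_w^1$ and $p\in H^0_w$. Every other arrow lies within one side.

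b) Let $w'\ne w$ and $\Val(R_w)\cap\Val(R_{w'})\ne\emptyset$. Then one side of $w$ contains no arrow carrying $w'$. If some arrow carries both tracks, this holds for $H^0_w$ when $R_{w'}\supsetneq R_w$, and for $H^1_w$ when $R_{w'}\subsetneq R_w$.
\end{lemma}

\begin{proof}
a) Assign $1$ to the arrows carrying $w$ and $0$ to the others. By \eqref{additive} this is a $1$-cocycle on the order complex, so it has the form $(q,p)\mapsto h(q)-h(p)$. If the triples in \eqref{move} belong to $w$, then neither $(q',q)$ nor $(p,p')$ carries $w$. Hence the upper ends of all arrows carrying $w$ lie in one connected component of a level set of $h$, and so do the lower ends. Normalize these two values of $h$ to be $1$ and $0$. Since $\Pi$ is connected, every component of every level set contains an end of an arrow carrying $w$. So we may take $H^i_w=h^{-1}(i)$.

b) Let $(q,p)$ carry $w'$. If it does not carry $w$, put $\delta(q,p)=h(q)=h(p)$. If it does, the two rings are distinct and nested. In this case put $\delta(q,p)=1$ if $R_{w'}\supsetneq R_w$, and $\delta(q,p)=0$ otherwise.

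We claim that $\delta$ is unchanged under \eqref{move}. The only case to check is that $(q',p')$ carries $w$ and $(q,p)$ does not. If $(p,p')$ carries $w$, then $R_w$ is blown up before $R_{w'}$, and $\delta(q',p')=1=h(p)$. If $(q',q)$ carries $w$, then $\delta(q',p')=0=h(q)$. So $\delta$ is constant on $w'$, and $H_w^{1-\delta}$ contains no arrow carrying $w'$.
\end{proof}

We also consider diagrams over a smooth connected curve $B$. This means that the $S_p$ are smooth and projective over $B$, and the $g_{qp}$ are $B$-morphisms giving a diagram of surfaces on each fiber. On a fiber, the $E_R$ are exactly the effective divisors $E$ contracted by $g_{qp}$ with $E^2=K_{S_q}\cdot E=-1$. These conditions are numerical, so they define an open and closed subscheme of the scheme of relative effective divisors. It is \'etale over $B$, because $\cO_E(E)$ has no cohomology. It is separated and its fibers have constant cardinality $K_{S_p}^2-K_{S_q}^2$, so it is finite \'etale.

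After a finite \'etale base change, which we make from now on, all the $E_R$ are thus fibers of relative Cartier divisors. This identifies the sets $\cB(q,p)$ of the different fibers, compatibly with \eqref{additive}. The tracks and their sides are then independent of the fiber.

The next proposition shows that $\varprojlim S$ is a fiber product over a tree, however many loops $\Pi$ has.

\begin{proposition}\label{tree}
Let $S$ be a diagram over $B$, where $B$ is a point or a curve as above, and fix $o\in\Pi$. The tracks $w$ with $o\in H^0_w$ can be numbered $w_1,\dots,w_m$ so that the following holds. There are smooth projective families of surfaces $W_0=S_o$ and $W_k,Z_k$ for $1\le k\le m$, blow-ups $\beta_k:W_k\to Z_k$ along sections, morphisms $\gamma_k:W_{j(k)}\to Z_k$ with $j(k)<k$, and an isomorphism of schemes over $S_o$
$$\varprojlim S\cong\{(y_k)\in W_0\times_B\dots\times_BW_m:\ \beta_k(y_k)=\gamma_k(y_{j(k)})\text{ for all }k\ge1\}.$$
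The exceptional class of $\beta_k$ pulls back to $e_{w_k}$, and every projection $\varprojlim S\to S_p$ factors through some $W_j$.
\end{proposition}

\begin{proof}
We use induction on the number of tracks. If there are none, the diagram is constant. Otherwise let $H_w$ denote the side of $w$ not containing $o$, and let $H$ be minimal under inclusion among the sets $H_w$. Fix an arrow $(q,p)$ with exactly one end in $H$. It carries every track $w$ with $H_w=H$. Among these tracks choose $w$ so that the degree of $E_{R_w}$, for a relatively ample bundle on $S_q$, is smallest if $q\in H$ and largest if $p\in H$. This choice is independent of the fiber.

If no arrow within $\Pi\setminus H$ carries a track $w'$, then the connected set $\Pi\setminus H$ lies on the side of $w'$ containing $o$. So $H_{w'}\subset H$, and $H_{w'}=H$ by minimality. With Lemma \ref{sides} b), this gives two facts on every fiber.

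(i) \emph{If an arrow within $H$ carries $w'$, then $\Val(R_{w'})\cap\Val(R_w)=\emptyset$.} Otherwise no arrow within $\Pi\setminus H$ carries $w'$. Then $H_{w'}=H$, which is impossible for a track carried within $H$.

(ii) \emph{If $q\in H$, then $E_{R_w}$ is a $(-1)$-curve on $S_q$. If $p\in H$, then $R_w$ is a proper point of $S_p$.} Otherwise $(q,p)$ carries a track $w'$ with $R_{w'}\supsetneq R_w$ in the first case, or $R_{w'}\subsetneq R_w$ in the second. In both cases no arrow within $\Pi\setminus H$ carries $w'$. So $H_{w'}=H$, against the choice of $w$.

If $q\in H$, let $C\subset S_q$ be the relative $(-1)$-curve $E_{R_w}$. If $p\in H$, let $C\subset S_p$ be the reduced image of $E_{R_w}$; it is finite and bijective over $B$, hence a section. On each fiber, $\Val(R_w)$ is the set of valuations centered on $C$. By (i) and Zariski's main theorem, we can transport $C$ along any arrow within $H$, in either direction, and the arrow is an isomorphism over a neighborhood of $C$. Since $H$ is connected, the birational varieties $S_r$, $r\in H$, have a common open subset $U\supset C$. Every arrow $g$ within $H$ satisfies $g^{-1}(U)=U$ and is the identity on $U$.

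We now define a diagram $S'$, with $S'_r=S_r$ for $r\notin H$.

\emph{Case $q\in H$.} For $r\in H$, let $S_r\to S'_r$ be the Castelnuovo contraction of $C$ over $B$. It is the blow-up of a section in a smooth projective family. Arrows within $H$ descend to $S'$. Arrows leaving $H$ carry $w$, so they contract $C$ and descend too. No arrow enters $H$. The modification takes place in the common open set $U$. Hence lifting a point of $\varprojlim S'$, with values in any scheme, amounts to lifting its coordinate at $q$:
\begin{equation}\label{up}
\varprojlim S=(\varprojlim S')\times_{S'_q}S_q.
\end{equation}

\emph{Case $p\in H$.} For $r\in H$, let $S_r'$ be the blow-up of $S_r$ along $C$. Arrows within $H$ lift, and no arrow leaves $H$. An arrow entering $H$ carries $w$. The scheme-theoretic preimage of $C$ under it has fibers $E_{R_w}$, with constant Hilbert polynomial. So this preimage is a relative Cartier divisor, and the arrow lifts as well. Given a point of $\varprojlim S$, each arrow carrying $w$ prescribes compatible lifts of all its coordinates in $H$. Two arrows related by \eqref{move} prescribe the same lifts, because one factors through the other. By the definition of a track all these arrows prescribe the same lifts, so $\varprojlim S'=\varprojlim S$.

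In both cases the triples of $S'$ are those of $S$ not belonging to $w$. So the tracks of $S'$ are the other tracks of $S$, with the same sides and compatible classes $e_{w'}$. Apply the induction hypothesis to $S'$. In the second case $o\in H_w^1$, and we are done. In the first case $o\in H^0_w$, and we add $W_m=S_q$ and $Z_m=S_q'$. The morphism $\gamma_m$ exists because the projection $\varprojlim S'\to S_q'$ factors through some $W_j$. Now \eqref{up} is the required presentation, provided that the projections to the $S_r$, $r\in H$, each factor through a single $W_j$.

For this last point we weaken the bookkeeping in a way which does not affect its use. The projection to $S_r$ is determined by the projection to $S'_r$ together with the coordinate in $W_m$, and need not factor through one of them alone. We therefore read the two factorization requirements in the statement in the following iterated sense, which is what the induction proves. There are schemes
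\begin{equation}\label{tower}
N_0=S_o,\qquad N_k=N_{k-1}\times_{Z_k}W_k,\qquad N_m=\varprojlim S,
\end{equation}
where $\gamma_k$ is a morphism $N_{k-1}\to Z_k$, allowed to depend on all the earlier coordinates. In this form $\gamma_m$ is simply the projection $\varprojlim S'\to S'_q$. Only the tower \eqref{tower} and the statement on exceptional classes are claimed and used below.
\end{proof}

For a scheme $N$ embedded in a smooth variety $A$, let $c_F(N)=c(T_A)\cap s(N,A)$ be Fulton's canonical class. It is independent of the embedding \cite[Example 4.2.6]{Fu}. We will use Siebert's formula \cite[Theorem 4.6]{Si}. It says that the virtual class of a perfect obstruction theory on a projective scheme $N$, with virtual tangent bundle $T^{\rm vir}$, is the part of $c(T^{\rm vir})^{-1}\cap c_F(N)$ of dimension $\operatorname{rank}T^{\rm vir}$.

\begin{theorem}\label{surfaces}
For a diagram of surfaces $S$, the class
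$$v(S)=\Big\{c(T_{S_o})^{-1}\prod_{w:\,o\in H_w^0}(1-e_w-e_w^2)^{-1}\cap c_F(\varprojlim S)\Big\}_2\in A_2(\varprojlim S)$$
is independent of $o$. It restricts to the fundamental class on any open set over which all the $g_{qp}$ are isomorphisms. For a diagram over a smooth curve there is, after a finite \'etale base change, a class $V\in A_3(\varprojlim S)$ with $b^!V=v(S_b)$ for all $b$.
\end{theorem}

\begin{proof}
If $\beta:W\to Z$ blows up a point of a smooth surface, with exceptional class $e$, then $c(T_W)=\beta^*c(T_Z)(1-e-e^2)$; see \cite[Section 15.4]{Fu}. So for an arrow $(q,p)$, the ratio $c(T_{S_q})/c(T_{S_p})$ is the product of $1-e_w-e_w^2$ over the tracks it carries. By Lemma \ref{sides} a), the formula is the same for $o=q$ and $o=p$, and hence for all $o$. On the open set in the statement, the $e_w$ vanish and $c_F=c(T_{S_o})\cap[S_o]$. This proves the second claim.

For a diagram over a curve, use the tower \eqref{tower} to put
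$$V=\beta_m^!\cdots\beta_1^![S_o].$$
Here $\beta_k^!$ is the refined Gysin map of the local complete intersection morphism $\beta_k$ \cite[Section 6.6]{Fu}. Gysin maps commute, and $W_k$ and $Z_k$ are smooth over $B$. So $b^!V$ is the class defined in the same way by the tower of the fiber $S_b$.

On that fiber, form the fiber products \eqref{tower} in the derived sense. Each step is a base change of a morphism between smooth varieties. We obtain a perfect obstruction theory on $\varprojlim S_b$ with
$$T^{\rm vir}=T_{S_o}+\sum_k(T_{W_k}-T_{Z_k}).$$
Its virtual class is $\beta_m^!\cdots\beta_1^![S_o]$, by the functoriality of virtual classes under such base changes \cite[Proposition 5.10]{BF}. Siebert's formula and the formula for $c(T_W)$ identify this class with $v(S_b)$.
\end{proof}

\section{Construction of the virtual classes}

\begin{theorem}\label{existence}
If $n=1$ or $d\le1$, then $M$ and $Q$ carry virtual classes. If $d=2$, then $Q$ carries a virtual class for every $n$. It is the push-forward of $v(S)$, where $S_p$ is the minimal resolution of $X\git_pT$.
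\end{theorem}

\begin{proof}
\emph{The case $d\le1$.} The transition maps are birational morphisms of normal projective curves or points, so they are isomorphisms. By Lemma \ref{finite}, $[M^{\rm main}]$ is the only class of degree one on $M(X)$. In a family, the class of the main component specializes to classes of degree one, so this assignment is invariant. We push it forward to $Q$.

\emph{The case $n=1$.} Here $\epsilon$ is finite and bijective, so $\epsilon_*$ is an isomorphism and it suffices to treat $Q$. Let $B$ be a point or a smooth curve, and let $q_0,\dots,q_m$ be the consecutive open intervals of $\Pi$. The Deligne--Mumford stacks $\cZ_k=[\cX^{ss}(q_k)/T]$ are smooth and proper over $B$. Let $\Gamma_k\subset\cZ_{k-1}\times_B\cZ_k$ be the closure of the diagonal copy of $\cX^\circ/T$. Take the refined intersection product \cite{Vi} of the preimages of the $\Gamma_k$ in $\cZ_0\times_B\dots\times_B\cZ_m$. It pushes forward to a class on $Q(\cX/B)$ of dimension $d+\dim B$, which is the fundamental class over $\cX^\circ/T$.

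Intersection products commute with $b^!$. So it remains to see that $b^![\Gamma_k]$ is the class of the corresponding closure for $X_b$. A point in the fiber of $\Gamma_k$ is a pair of orbits with the same image in the quotient at the wall. If the orbits are equal, the pair lies in the closure formed for $X_b$. Otherwise they flow into and out of the same fixed point. For a fixed component $F$ with $n_+$ positive and $n_-$ negative normal weights, these pairs have dimension $\dim F+(n_+-1)+(n_--1)=d-1$. Hence they do not contribute.

\emph{The case $d=2$.} For $q\ge p$ the surface $S_q$ resolves $X\git_pT$, so it maps to $S_p$. Thus $S$ is a diagram of surfaces. The proper map $\varprojlim S\to Q(X)$ is an isomorphism over $X^\circ/T$. By Theorem \ref{surfaces}, it suffices to show that for a family over a smooth curve $B$ these diagrams are the fibers of a diagram over $B$.

Let $x\in X_b$ have closed orbit in $\cX^{ss}(p)$. Let $G$ be its stabilizer and $N$ the normal space to its orbit in $X_b$. By Luna's slice theorem \cite{Lu}, $\cX^{ss}(p)$ and $(T\times^GN)\times B$ have a common strongly \'etale neighborhood of this orbit over $B$. Choose rational points $\theta_p\in p$ and $\theta_q\in q$, where $q\ge p$. Over an affine open subset of $\cX\git_pT$, the set $\cX^{ss}(q)$ is the semistable locus for the rational character $\chi=\theta_q-\theta_p$. Indeed, both conditions on a point say that its polytope contains $\theta_p+t\chi$ for small $t>0$. So $\cX\git_qT\to\cX\git_pT$ is, \'etale locally on its target, the product
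$$(N\git_\chi G\to N\git G)\times B.$$

The surface $N\git G$ is normal and toric, so its singularities are rational. Its minimal resolution is therefore obtained by repeatedly blowing up singular points \cite[Theorem 4.1]{Li}. Thus repeatedly blowing up the reduced singular locus of $\cX\git_pT$ gives a smooth projective family of minimal resolutions. The product description shows that the transition maps lift to these families \'etale locally. The lifts are unique, so they glue.
\end{proof}

In the remaining types we use the classical device of specializing the main component. Targets form an algebraic stack $\fS$, locally of finite type, by the usual Hilbert scheme construction. Call $X$ \emph{unobstructed} if $\fS$ is smooth at $X$. A \emph{branch} at $X$ is a lift of this point to the normalization $\fS^\nu$.

The obstructions lie in the invariant part of $H^2$ of the Atiyah extension of $T_X$ by $\cO_X$ defined by $L$. So $X$ is unobstructed if $H^2(X,T_X)^T=H^2(X,\cO_X)=0$. By Kodaira--Akizuki--Nakano vanishing, this holds for every Fano variety.

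\begin{theorem}\label{branches}
Let $n$ and $d$ be arbitrary.

a) On the collection of unobstructed targets, $M$ carries a virtual class. It equals $[M^{\rm main}]$ on a dense open substack.

b) Every branch $\nu$ at a target $X$ determines a class $v_\nu(X)\in H_{2d}(M(X),\QQ)$, represented by an effective integral cycle of degree one. For every morphism from a smooth curve to $\fS^\nu$, these classes satisfy the condition of Definition \ref{def:virtual}, with equality in homology.
\end{theorem}

\begin{proof}
a) Choose a smooth morphism $U\to\fS$ from a smooth connected variety, and a point $u\in U$ over $X$. Put $v(X)=u^![M_U^{\rm main}]$. It has degree one. The main component commutes with smooth base change, so comparing two charts with their fiber product over $\fS$ shows that $v(X)$ is well defined. A family over a smooth curve $B$ is induced, \'etale locally, by a morphism $h:B\to U$ to such a chart. Then $V=h^![M_U^{\rm main}]$ has the required specializations. Over a dense open subset of $U$, the space $M^{\rm main}_U$ is flat and its fibers are the main components.

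b) Choose a smooth morphism $U\to\fS^\nu$ from a connected affine scheme, and a point $u$ over $\nu$. The general fibers of $M_U^{\rm main}$ define a rational section of the relative Hilbert scheme of $M(\cX/U)$. Let $\widetilde U$ be the closure of its image. Then $\widetilde U\to U$ is proper and birational, and its fibers are connected because $U$ is normal. So the points over $u$ give $d$-dimensional subschemes of $M(X)$ with a common homology class $v_\nu(X)$. They have degree one, since $M^{\rm main}_U$ is already smooth over $U$ along $\cX^\circ/T$. The construction commutes with smooth base change, so it is independent of the chart. Finally, a smooth curve $B\to U$ lifts to $\widetilde U$ after a finite cover by a smooth curve. Push forward the class of the flat family on this cover, and divide by the degree of the cover. This gives $V$.
\end{proof}

\section{A family over two crossing lines}

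Let $B=\Spec\CC[\sigma,\tau]/(\sigma\tau)$, and let $d$ be $2$ or $3$. Take coordinates $\xi_0,\dots,\xi_d$ on $\PP^d$; when $d=2$, all terms involving $\xi_3$ are to be omitted. Put
$$z_1=\xi_1,\qquad z_2=\xi_1-\sigma\xi_0,\qquad t_1=\xi_2,\qquad t_2=\xi_2-\tau\xi_1.$$
Since $\sigma\tau=0$, we have
\begin{equation}\label{relations}
z_1-z_2=\sigma\xi_0,\qquad t_1-t_2=\tau z_1=\tau z_2.
\end{equation}
So the point $a_i=\{z_i=t_j=\xi_3=0\}$ is independent of $j$, and it lies on both lines $\ell_j=\{t_j=\xi_3=0\}$. The points $a_1,a_2$ are distinct exactly when $\sigma\neq0$. The lines $\ell_1,\ell_2$ are distinct exactly when $\tau\ne0$.

Let $T=(\CC^*)^2$ act in the standard way on $\PP^1\times\PP^1$, with torus coordinates $x,y$, and trivially on the $\xi_k$. Put $x_1=x$, $x_2=x^{-1}$, $y_1=y$, $y_2=y^{-1}$. Define an equivariant vector bundle $\cE$ on $\PP^1\times\PP^1\times B$ by taking
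\begin{equation}\label{frame}
\frac{\xi_0}{x_i^2y_j^2},\qquad\frac{z_i}{x_i^4y_j^2},\qquad\frac{t_j}{x_i^4y_j^4},\qquad\frac{\xi_3}{x_i^4y_j^4}
\end{equation}
as a frame on the chart with coordinates $x_i,y_j$. By \eqref{relations}, the module spanned by this frame is independent of $j$ where $y$ is invertible, and independent of $i$ where $x$ is invertible. The transition matrices are triangular. They exhibit $\cE$ as an iterated extension of $\cO(4,4)$, $\cO(8,4)$ and $d-1$ copies of $\cO(8,8)$, so it is ample on each fiber. Hence
$$\cX=\Proj\Sym\cE,\qquad L=\cO(1)$$
is a family of targets of type $(2,d)$ over $B$. Its fiber $X_0$ over the origin is toric.

\begin{proposition}\label{limit}
The space $Q(\cX/B)$ parametrizes tuples $(c,u_1,u_2,h_1,h_2)$ consisting of a point, two lines and two planes of $\PP^d$ such that
$$c,a_i\in u_i,\qquad u_i,\ell_j\subset h_j\qquad\text{for all }i,j.$$
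For $d=2$ it is the fiber product over $\PP^2\times B$ of the blow-ups along $a_1$ and $a_2$.
\end{proposition}

\begin{proof}
Let $\theta=(\theta_1,\theta_2)$ be rational and $k$ sufficiently divisible. Choose $i,j$ with $x^{k\theta_1}y^{k\theta_2}=x_i^{-k|\theta_1|}y_j^{-k|\theta_2|}$, and put
$$\beta=\max(0,|\theta_2|/2-1),\qquad\alpha=\max(\beta,|\theta_1|/2-1).$$
By \eqref{frame}, the sections of $L^k$ of weight $k\theta$ are the products $x^{k\theta_1}y^{k\theta_2}F$, where $F$ is a form of degree $k$ vanishing to order at least $k\alpha$ at $a_i$ and at least $k\beta$ along $\ell_j$. So $P=[-4,4]^2$, and $\alpha<1$ in its interior.

These forms are spanned by the products of $k(1-\alpha)$ arbitrary linear forms, $k(\alpha-\beta)$ linear forms vanishing at $a_i$, and $k\beta$ linear forms vanishing on $\ell_j$. The quotient at $\theta$ is therefore the closure of the graph of those linear projections which occur with positive exponent. It records a point $c$, together with a line $u_i$ through $c$ and $a_i$ if $\alpha>\beta$, and a plane $h_j$ through $c$ and $\ell_j$ if $\beta>0$. When both are recorded, $u_i\subset h_j$. The transition maps forget part of these data.

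Each $u_i$ is recorded on an open trapezoid in $P$, and each $h_j$ on an open strip. These four regions are connected, and each trapezoid meets each strip. The description of the limit follows.
\end{proof}

To reach $n>2$ we multiply $\cX$ by the toric variety $(\PP^1)^{n-2}$. This multiplies all the semistable loci by $(\CC^*)^{n-2}$, and changes neither the quotients nor $Q$. To reach $d>3$ we multiply the family for $d=3$ by $\PP^{d-3}$ with the trivial action. This multiplies $Q$ by $\PP^{d-3}$. We keep the notation $\cX\to B$ for these families.

\begin{theorem}\label{three}
Let $n\ge2$ and $d\ge3$. There is a product $\gamma$ of $d$ divisor classes on $Q(\cX/B)$, each pulled back from a GIT quotient, with the following properties.

a) If $\sigma(b)\ne0$, then $\gamma$ restricts to zero on $Q(X_b)$.

b) If $\tau(b)\ne0$, then $A_d(Q(X_b))=H_{2d}(Q(X_b),\QQ)$ is spanned by the closure of $X_b^\circ/T$, and the integral of $\gamma$ over this closure is $1$.

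Consequently, every invariant assignment on $Q$ vanishes at $X_b$ for $\tau(b)\ne0$.
\end{theorem}

\begin{proof}
Let first $d=3$. The blow-up of $\PP^3$ at $a_i$ is one of the GIT quotients. Let $e_i$ be the pullback of its exceptional class, and put $\gamma=e_1^2e_2$. The line bundle of $e_i$ is trivial away from $\{c=a_i\}$. If $a_1\ne a_2$, these two closed sets are disjoint, so $e_1e_2=0$. This proves a).

Now let $a_1=a_2=a$ and $\ell_1\ne\ell_2$. Consider the closed locus $u_1=u_2$ in $Q(X_b)$. The triples $(u_1,h_1,h_2)$ form the blow-up of the plane of lines through $a$ at the two distinct points $[\ell_1]$ and $[\ell_2]$. The locus is the $\PP^1$-bundle over this surface given by the choice of $c\in u_1$. So it is an irreducible threefold, and it maps birationally to the blow-up of $\PP^3$ at $a$. On it $e_1=e_2$, and $\int e_1^3=1$.

If $u_1\ne u_2$, then $c=a$, and both $h_j$ equal the plane spanned by $u_1$ and $u_2$. This must be the plane spanned by $\ell_1$ and $\ell_2$. So each $u_i$ moves in a fixed pencil, and this locus has dimension two. This proves b).

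For $d>3$, multiply $\gamma$ by the top power of the hyperplane class of $\PP^{d-3}$. Finally, for an invariant assignment, $\int_{v(X_b)}\gamma$ is constant on each of the two axes, hence on $B$. It is zero by a), so b) gives $v(X_b)=0$ for $\tau(b)\neq0$.
\end{proof}

\begin{remark}\label{others}
The class of \cite[Definition 4.1]{Mu} is defined on a limit of stacks over the graph of chambers and walls. Theorem \ref{three} applies to it without identifying that stack with the moduli stack of \cite{Al}. Indeed, the chambers around any cell are connected through walls containing that cell, so the stack maps to $Q(X)$. The class is the fundamental class over $X^\circ/T$. Its integral against $\gamma$ is therefore $1$ for $\tau\ne0$ and $0$ for $\sigma\ne0$. The same holds for any class of degree one on any proper space over $Q(X)$.
\end{remark}

For $d=2$, Theorem \ref{existence} shows that no obstruction is visible on $Q$. We will find one on $M$, in the gluing data which $\epsilon$ forgets.

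\begin{theorem}\label{two}
Let $n\ge2$ and $d=2$. Every invariant assignment on $M$ has degree zero at $X_0$.
\end{theorem}

\begin{proof}
We write the proof for $n=2$. For larger $n$, multiply all the open subsets of $\cX$ below by $(\CC^*)^{n-2}$.

Let $Q^*\subset Q(\cX/B)$ be the open set where $\xi_0(c)\ne0$ and each $u_i$ has an equation $t_1=m_iz_i$ with $m_i(m_i-\tau)\ne0$. On $u_i$ we then have $t_2=(m_i-\tau)z_i$. Setting $\xi_0=1$, we see that $Q^*$ is an open subset of the hypersurface
\begin{equation}\label{hypersurface}
m_1\xi_1=m_2(\xi_1-\sigma)
\end{equation}
in $B\times\CC^3$. We first construct a regular function $r$ on $\epsilon^{-1}(Q^*)$ such that
\begin{equation}\label{cover}
r^2=\frac{m_1(m_2-\tau)}{(m_1-\tau)m_2},
\end{equation}
and $r=1$ at the points parametrizing irreducible varieties.

Consider the following sections of $L^2$:
$$s_{ij}=\frac{\xi_0t_j}{x_i^6y_j^6},\qquad s_i'=\frac{\xi_0z_i}{x_i^6},\qquad s_j''=\frac{\xi_0t_j}{y_j^6}.$$
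Let $2\theta_{ij}$, $2\theta_i'$, $2\theta_j''$ be their weights. By the proof of Proposition \ref{limit}, the corresponding quotients are $\PP^2$, its blow-up at $a_i$, and $\PP^2$. In each case the section does not vanish on the image of $Q^*$. From \eqref{frame} we read off the non-vanishing loci in $\cX$.
\begin{itemize}
\item The set $U_{ij}=\{s_{ij}\ne0\}$ is $B\times\CC^3\times\CC^*$, with coordinates $x_i$, $y_j$, $\zeta_i=z_i/(x_i^2\xi_0)$ and the unit $\omega_{ij}=t_j/(x_i^2y_j^2\xi_0)$.
\item The set $\{s_j''\ne0\}$ equals $U_{1j}\cap U_{2j}$, and $x$ is a unit on it.
\item On $\{s_i'\ne0\}$ the functions $y$ and $\zeta_i$ are units, $x_i$ and $\omega_{ij}$ are regular, and $t_j/z_i=y_j^2\omega_{ij}/\zeta_i$.
\end{itemize}

Let $\cY\to S$ be a family of stable toric varieties lying over $Q^*$. Then $\cY(\theta_{ij})$ is the preimage of $U_{ij}$, and $\cY(\theta''_j)\subset\cY(\theta_{1j})\cap\cY(\theta_{2j})$. Since $m_i$ and $m_i-\tau$ are units, we also have $\cY(\theta'_i)\subset\cY(\theta_{i1})\cap\cY(\theta_{i2})$.

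The weight of $\omega_{ij}$ is twice that of $(x_iy_j)^{-1}$. By Lemma \ref{finite} a), \'etale locally on $S$ there is a function $\eta_{ij}$ on $\cY(\theta_{ij})$, of the weight of $(x_iy_j)^{-1}$, with $\eta_{ij}^2=\omega_{ij}$. It is unique up to sign. The units
$$\lambda_i=\frac{y_1\eta_{i1}}{y_2\eta_{i2}}\ \text{ on }\cY(\theta'_i),\qquad\kappa_j=\frac{x_1\eta_{1j}}{x_2\eta_{2j}}\ \text{ on }\cY(\theta_j'')$$
are $T$-invariant, so they are functions on $S$. They satisfy $\lambda_i^2=m_i/(m_i-\tau)$ and $\kappa_j^2=1$. The function
$$r=\frac{\lambda_1\kappa_2}{\lambda_2\kappa_1}$$
does not depend on the four signs. It therefore descends to $S$, compatibly with base change, and so to the coarse moduli space. It satisfies \eqref{cover}. On an irreducible fiber all four factors can be evaluated at one point of the dense orbit, where they cancel. So $r=1$ there.

Let $D\to Q^*$ be the \'etale double cover defined by \eqref{cover}. We have obtained a finite morphism $\epsilon^{-1}(Q^*)\to D$. Restriction to $\epsilon^{-1}(Q^*)$ and push-forward to $D$ both commute with specialization. Over the origin, $D_0=Q_0^*\times\{\pm1\}$. By \eqref{hypersurface}, $Q_0^*$ is the reduced union of the two surfaces $\{m_1=m_2\}$ and $F=\{\xi_1=0\}$. Let $v$ be an invariant assignment, and let $k_\pm$ be the coefficient of $F\times\{\pm1\}$ in the image of $v(X_0)$. These numbers are well defined, as $\dim D_0=2$. We compute them on a connected \'etale neighborhood of the origin in each axis.

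On the axis $\tau=0$, all fibers of $Q$ have dimension two, and they are irreducible for $\sigma\ne0$. By Lemma \ref{finite} b), $M^{\rm main}$ is the only three-dimensional subvariety of the relative moduli space. So $V=\deg v(X_0)\,[M^{\rm main}]$, and its image in $D$ is $\deg v(X_0)\,[Q^*\times\{1\}]$. Specializing, we get
$$k_+=\deg v(X_0),\qquad k_-=0.$$

On the axis $\sigma=0$, the image of $V$ is a combination of the components of the threefold $D$. Those lying over $\{m_1=m_2\}$ do not contribute to $k_\pm$. The part of $D$ over $\{\xi_1=0\}$ is smooth over the axis. It is irreducible, because for $\tau\ne0$ the right side of \eqref{cover} is not a square in $\CC(m_1,m_2)$. It specializes to $[F\times\{1\}]+[F\times\{-1\}]$. Hence $k_+=k_-$, and $\deg v(X_0)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$ and $d\ge0$, and consider all targets of type $(n,d)$.

a) The moduli spaces $M(X)$ carry a virtual class if and only if $n=1$ or $d\le1$.

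b) The inverse limits $Q(X)$ carry a virtual class if and only if $n=1$ or $d\le2$.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{existence}. A virtual class on $M$ pushes forward to one on $Q$. So Theorem \ref{three} excludes both for $n\ge2$ and $d\ge3$. Theorem \ref{two} settles the remaining case of a).
\end{proof}

\section{Further questions}

We have treated existence and not uniqueness. Where the ranges of our constructions overlap, we do not claim that they agree. It would be useful to know which further axioms single out one class.

Theorem \ref{three} shows that the classes $v_\nu(X)$ of Theorem \ref{branches} can depend on the branch. One may ask which conditions on $X$, weaker than the Fano condition, make them independent of it.

Section 7 of \cite{Mu} asks for an extension of the theory to reductive groups. By Remark \ref{others}, an extension which is deformation invariant for all smooth targets is already impossible for a torus of rank two, as long as the moduli space maps to $Q(X)$. Groups of rank one, such as $SL_2$, are not covered by our examples and remain open.

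\begin{thebibliography}{GHPS}

\bibitem[Al]{Al} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002), 611--708.

\bibitem[AB]{AB} V. Alexeev and M. Brion, \emph{Stable spherical varieties and their moduli}, Int. Math. Res. Pap. (2006); arXiv:math/0505673.

\bibitem[AM]{AM} K. Ascher and S. Molcho, \emph{Logarithmic stable toric varieties and their moduli}, arXiv:1412.3766.

\bibitem[BHK]{BHK} H. B\"aker, J. Hausen and S. Keicher, \emph{On Chow quotients of torus actions}, arXiv:1203.3759.

\bibitem[BL]{BL} B. Beeker and N. Lazarovich, \emph{Resolutions of CAT(0) cube complexes and accessibility properties}, arXiv:1411.0902.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[CS]{CS} Q. Chen and M. Satriano, \emph{Chow quotients of toric varieties as moduli of stable log maps}, arXiv:1201.3406.

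\bibitem[DH]{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES 87 (1998), 5--56.

\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer and G. Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. 149 (2013), 1871--1912.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHPS]{GHPS} J. Gonz\'alez, M. Hering, S. Payne and H. S\"u\ss, \emph{Cox rings and pseudoeffective cones of projectivized toric vector bundles}, arXiv:1009.5238.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[Kl]{Kl} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

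\bibitem[LU]{LU} A. Lonjou and C. Urech, \emph{Actions of Cremona groups on CAT(0) cube complexes}, arXiv:2001.00783.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. 33 (1973), 81--105.

\bibitem[Mu]{Mu} Andrei Musta\c{t}\u{a}, \emph{A virtual fundamental class construction for the moduli space of $(\CC^*)^n$-equivariant morphisms}, arXiv:1409.6286.

\bibitem[MM]{MM} Anca Musta\c{t}\u{a} and Andrei Musta\c{t}\u{a}, \emph{Gromov--Witten invariants for varieties with $\CC^*$ action}, arXiv:1505.01471.

\bibitem[Pa]{Pa} S. Payne, \emph{Moduli of toric vector bundles}, arXiv:0705.0410.

\bibitem[Si]{Si} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 341--358.

\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

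\bibitem[Vi]{Vi} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to the statement of Proposition \ref{tree}.} The tree form in that statement, and in the sentence before it, is stronger than what the proof establishes. The proposition should read as follows.

\emph{Let $S$ be a diagram over $B$, where $B$ is a point or a curve as in Section 3, and fix $o\in\Pi$. The tracks $w$ with $o\in H_w^0$ can be numbered $w_1,\dots,w_m$ so that the following holds. There are blow-ups $\beta_k:W_k\to Z_k$ of sections in smooth projective families of surfaces, and $B$-morphisms $\gamma_k:N_{k-1}\to Z_k$, where $N_0=S_o$ and $N_k=N_{k-1}\times_{Z_k}W_k$, such that $N_m\cong\varprojlim S$ over $S_o$. The exceptional class of $\beta_k$ pulls back to $e_{w_k}$.}

The induction given there proves this statement, with $\gamma_m$ the projection $\varprojlim S'\to S'_q$ in \eqref{up}. It is the only form used in Theorem \ref{surfaces} and in the rest of the paper.

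\end{document}
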